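\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ui}{\mathbf{i}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\Ga}{\mathbb{G}_\mathrm{a}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title[Sharp small value estimates]
{Sharp small value estimates for the additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a transcendental number. We find the best exponent in
Gel'fond's criterion for polynomials whose first derivatives are small at
the multiples of $\xi$, or on a box of $\bZ\xi+\bZ r$ with $r$ rational.
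It is the exponent given by the box principle. This closes two of the four
gaps in a theorem of Roy, including the gap in its main statement. We
reduce the other two for every $\xi$, and close them for all $\xi$ outside
a set of Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gel'fond's criterion \cite{G} limits how small a sequence of integer
polynomials can be at one transcendental point. The auxiliary polynomials
of transcendence theory are small at many points of a group, and a small
value estimate is a criterion which profits from all these points. Roy
\cite{R1} showed that one such statement for $\Ga\times\Gm$ is equivalent
to Schanuel's conjecture. He then proved small value estimates for $\Ga$
\cite{R2}, for $\Gm$ \cite{R3} and, partly with Nguyen, for $\Ga\times\Gm$
\cite{R4,NR}. The case of one point with multiplicities is due to Laurent
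and Roy \cite{LR}.

We return here to the group $\Ga$. Theorem 1.1 of \cite{R2} has six parts.
The first two have the best possible exponent, and we know of no later
improvement of the other four. Our main result improves all four. We write
$H(P)$ for the largest absolute value of the coefficients of $P$, and
$P^{[j]}=P^{(j)}/j!$. The indices $i,i_1,i_2,\dots$ and $j$ are integers.

\begin{theorem}
\label{thm:main}
Let $\xi\in\bC$ be transcendental, and let $\beta>1$, $\sigma>0$,
$\tau\ge0$ and $\nu$ be real numbers. For each large integer $n$, let
$P_n\in\bZ[T]$ be non-zero, with $\deg(P_n)\le n$ and
$H(P_n)\le\exp(n^\beta)$. In each of the four cases below, the inequality
\begin{equation}
\label{eq:main}
 \max\big\{|P_n^{[j]}(x)|\,;\ x\in E_n,\ 0\le j\le n^\tau\big\}
 >\exp(-n^\nu)
\end{equation}
holds for infinitely many $n$.
\begin{enumerate}
\item[1)] $E_n=\{i\xi\,;\,0\le i\le n^\sigma\}$, with
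\[
 \sigma+\tau<1 \et \nu>1+\beta-\sigma-\tau.
\]
\item[2)] $E_n=\{i_1\xi+i_2r\,;\,0\le i_1,i_2\le n^\sigma\}$, where
$r\in\bQ\setminus\{0\}$, with
\[
 2\sigma+\tau<1 \et \nu>1+\beta-2\sigma-\tau.
\]
\item[3)] $E_n=\{i_1\xi+i_2\eta\,;\,0\le i_1,i_2\le n^\sigma\}$, where
$\eta\notin\bQ\xi$ is algebraic over $\bQ(\xi)$, with
\[
 2\sigma+\tau<1 \et
 \nu>1+\beta-2\sigma-\tau+\frac{2\sigma^2}{\beta-\tau+2\sigma}.
\]
\item[4)] $E_n=\{i\xi+\eta\,;\,0\le i\le n^\sigma\}$, where $\eta\in\bC$
is arbitrary, with
\[
 \sigma+\tau<1 \et
 \nu>1+\beta-\sigma-\tau
   +\frac{\sigma(1-\sigma-\tau)}{1+\beta-\sigma-2\tau}.
\]
\end{enumerate}
\end{theorem}

In each case $E_n$ has about $n^s$ points, with $s=\sigma$ or $s=2\sigma$.
When $\nu<1+\beta-s-\tau$, the box principle provides polynomials for which
\eqref{eq:main} fails for every large $n$ \cite[Prop.~A.1]{R2}. (In case
4), one treats $\eta$ as a second generator with a very short range.) So
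the lower bounds on $\nu$ in 1) and 2) are best possible. The table shows
by how much the old and new lower bounds exceed $1+\beta-s-\tau$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 \text{case}&\text{part of \cite[Thm.~1.1]{R2}}&\text{gap in \cite{R2}}
   &\text{gap here}\\ \hline
 1)&3)&\sigma/4&0\\
 2)&4)&2\sigma/3&0\\
 3)&5)&\sigma&2\sigma^2/(\beta-\tau+2\sigma)\\
 4),\ \tau=0&6)&2-7\sigma/4&\sigma(1-\sigma)/(1+\beta-\sigma)
\end{array}
\]
The gaps in 3) and 4) are less than $\sigma/2$ and tend to $0$ as
$\beta\to\infty$. In particular 4) improves on Gel'fond's criterion for
every $\sigma>0$. The corresponding part in \cite{R2} does so only for
$\sigma>8/11$, and has no derivatives. The wider ranges of $\sigma$ allowed
in parts 3), 4) and 5) of \cite[Thm.~1.1]{R2} are recovered by applying our
cases 1) and 2) to subsets of $E_n$. The height in \cite{R2} is divided by
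the content, but this makes no difference, as $P_n$ may be replaced by its
primitive part.

One expects the gap to be zero in 3) and 4) as well. We prove this, in
arbitrary rank and transcendence degree, apart from a very small set of
exceptions.

\begin{theorem}
\label{thm:metric}
There is a set $\cN\subset\bC$ of Hausdorff dimension zero with the
following property. Let $g\ge1$ and let $\eta,\xi_1,\dots,\xi_g$ be complex
numbers, not all in $\cN$. Suppose that, for each $\epsilon>0$, there are
infinitely many positive integers $N$ such that
\begin{equation}
\label{eq:measure}
 |i_1\xi_1+\cdots+i_g\xi_g|\ge\exp(-N^\epsilon)
 \quad\text{whenever}\quad 0<\max_l|i_l|\le N.
\end{equation}
Let $\beta,\sigma,\tau,\nu$ and $(P_n)$ be as in Theorem \ref{thm:main},
with $g\sigma+\tau<1$ and $\nu>1+\beta-g\sigma-\tau$. Then \eqref{eq:main}
holds for infinitely many $n$, with
\[
 E_n=\{\eta+i_1\xi_1+\cdots+i_g\xi_g\,;\ 0\le i_1,\dots,i_g\le n^\sigma\}.
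\]
For $g\le2$, the hypothesis \eqref{eq:measure} holds as soon as
$\xi_1,\dots,\xi_g$ are linearly independent over $\bQ$.
\end{theorem}

Thus, for transcendental $\xi\notin\cN$ and every admissible $\eta$, all
six parts of Roy's theorem hold with the exponent of the box principle. We
have not been able to remove the exceptional set in cases 3) and 4). For
$g\ge3$, linear independence alone does not imply the estimate
\cite[Prop.~A.2]{R2}.

Two ideas come from \cite{R2}. One is to compare the polynomials $P(aT+b)$
for various rational $a$ and $b$. The other is to bound the degree and
height of a factor by counting its transforms. However, we work with
individual roots instead of greatest common divisors. Section
\ref{sec:roots} shows that, at most points, one root of $P$ accounts for a
fixed share of the smallness of $P$, and that these roots respect rational
affine relations between the points. Cases 1) and 2) follow in
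\S\ref{sec:basic}. Cases 3) and 4) are proved in \S\ref{sec:further} and
\S\ref{sec:higher}, the latter with the help of a combinatorial lemma from
\S\ref{sec:cube}. In both we follow the same roots through a long range of
values of $n$, in the spirit of \cite{R4,NR}. Theorem \ref{thm:metric} is
proved in \S\ref{sec:metric} by a spacing argument akin to those of
Sprind\v{z}uk \cite{S}.

\medskip\noindent\textbf{Sketch of proof of 1):}
Suppose that \eqref{eq:main} fails for all large $n$, and put
$\theta=1+\beta-\tau-\nu<\sigma$. For all but $O(n^\theta)$ values of $i$,
we find a root $i\gamma_i$ of $P_n$ which is very close to $i\xi$. For
fixed $a$ and $b$, Liouville's inequality gives $\gamma_{ai}=\gamma_{bi}$
with $O(n^\theta)$ exceptions. This is useful only when $a$ and $b$ are
small. So we restrict to indices $a_1\cdots a_k$ with $k$ large and all
$a_l\le n^{\sigma/k}$. There are still $n^{\sigma-o(1)}$ of them, and we
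can pass from one to another in $k$ steps by changing one factor at a time.
A random path of this kind is unlikely to meet an exception. Hence
$n^{\sigma-o(1)}$ of the $\gamma_i$ are equal to a single number $\gamma$.
The multiples of $\gamma$ are not conjugate to each other, so the minimal
polynomial of $\gamma$ has small degree and height. Gel'fond's argument
then shows that $\xi$ is algebraic.

\section{Notation and preliminaries}
\label{sec:prelim}

The hypotheses of our theorems imply $\nu>\beta>1$ and $0\le\tau<1$. We
assume this throughout, and put
\[
 \theta=1+\beta-\tau-\nu.
\]
Since lowering $\nu$ strengthens \eqref{eq:main}, we also assume that
$\theta>0$. The integer $n$ is always large. The symbols $\ll$, $O$ and $o$
may depend on the fixed data, but are uniform in the polynomials. We often
use the divisor bound: for fixed $k$, a positive integer of size $n^{O(1)}$
has at most $n^{o(1)}$ factorizations into $k$ positive integers.

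For $z\in\bC$, put $u(z)=\max(0,-\log|z|)$, with $u(0)=\infty$. If $k$ and
$\epsilon>0$ are fixed, if $|c_l|\le n^{O(1)}$ and if
$u(z_l)\gg n^\epsilon$ for $1\le l\le k$, then
\begin{equation}
\label{eq:triangle}
 u(c_1z_1+\cdots+c_kz_k)\ge\tfrac12\min_l u(z_l).
\end{equation}

We write $d(\alpha)$ and $h(\alpha)$ for the degree and the absolute
logarithmic Weil height of an algebraic number $\alpha$, and $M(P)$ for the
Mahler measure of a polynomial (see \cite[Ch.~3]{W}). Conjugation is always
over $\bQ$. For a finite multiset $Z$ of algebraic numbers, $|Z|$ is its
cardinality and $h(Z)=\sum_{\alpha\in Z}h(\alpha)$.

Let $\cP_n$ be the set of non-zero $P\in\bZ[T]$ with $\deg(P)\le n$ and
$H(P)\le\exp(n^\beta)$. Let $m_P(\alpha)$ be the multiplicity of $\alpha$
as a root of $P$. For $P\in\cP_n$, we have
\begin{equation}
\label{eq:budget}
 \sum_\alpha m_P(\alpha)\le n
 \et
 \sum_\alpha m_P(\alpha)h(\alpha)\le\log M(P)\le2n^\beta.
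\end{equation}
Conjugate roots have the same multiplicity and height. So, on a set of $q$
pairwise non-conjugate roots, the sum of
$m_P(\alpha)d(\alpha)\big(1/n+h(\alpha)/(2n^\beta)\big)$ is at most $2$,
and one of these roots satisfies
\begin{equation}
\label{eq:select}
 m_P(\alpha)d(\alpha)\le2n/q
 \et
 m_P(\alpha)d(\alpha)h(\alpha)\le4n^\beta/q.
\end{equation}

Our main arithmetic tool is the following standard summed form of
Liouville's inequality (compare \cite[Prop.~4.2]{NR}).

\begin{lemma}
\label{lemma:Liouville}
Let $Z_1,\dots,Z_k$ be non-empty finite multisets of algebraic numbers,
each stable under conjugation. Let $\Lambda=c_0+c_1T_1+\cdots+c_kT_k$ be
non-zero with integer coefficients, and put $C=\sum|c_l|$. Then
\[
 \sum u\big(\Lambda(\alpha_1,\dots,\alpha_k)\big)
 \le|Z_1|\cdots|Z_k|\Big(\log C+\sum_{l=1}^k\frac{h(Z_l)}{|Z_l|}\Big),
\]
where the first sum is over the points of $Z_1\times\cdots\times Z_k$ at
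which $\Lambda\neq0$. In particular, any algebraic point at which
$\Lambda\ne0$ satisfies
\begin{equation}
\label{eq:Liouville}
 u\big(\Lambda(\alpha_1,\dots,\alpha_k)\big)
 \le d(\alpha_1)\cdots d(\alpha_k)
   \big(\log C+h(\alpha_1)+\cdots+h(\alpha_k)\big).
\end{equation}
\end{lemma}

\begin{proof}
The non-zero values of $\Lambda$ form a multiset which splits into complete
sets of conjugates. The sum of $u$ over the conjugates of a number $y\ne0$
is at most $d(y)h(1/y)=d(y)h(y)$. So the sum to be estimated is at most the
sum of the heights of these values. Each height is at most
$\log C+\sum_l h(\alpha_l)$.
\end{proof}

\section{Estimates for the roots}
\label{sec:roots}

Let $P\in\cP_n$ and $x\in\bC$. We say that $P$ is \emph{$n$-small} at $x$
if $|P^{[j]}(x)|\le\exp(-n^\nu)$ for $0\le j\le n^\tau$. We say that a root
$\alpha$ of $P$ is \emph{$n$-dominant} at $x$ if
\[
 m_P(\alpha)\ge n^\tau/4 \et m_P(\alpha)\,u(x-\alpha)\ge n^\nu/4.
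\]
This implies $u(x-\alpha)\ge n^{\nu-1}/4$. A finite subset of $\bC$ is
\emph{$n$-separated} if the distances between its points exceed
$2\exp(-n^{\nu-1}/4)$. Roots which are $n$-dominant at distinct points of
such a set are distinct. We drop the prefix $n$ when it is the index of the
polynomial under consideration.

\begin{proposition}
\label{prop:exist}
Suppose that $P\in\cP_n$ is $n$-small at each point of an $n$-separated set
$E$. Then $P$ has an $n$-dominant root at all but $O(n^\theta)$ points of
$E$.
\end{proposition}

\begin{proof}
Fix $x\in E$. Put $w=n^{\nu-\tau}$, $m_\alpha=m_P(\alpha)$,
$v_\alpha=\min(w,u(x-\alpha))$ and $Q(z)=P(x+z)$. We have $M(Q)\ge1$, and
the absolute values of the coefficients of $Q$ have sum at most $2^nM(Q)$.
On the circle $|z|=e^{-w}$, we have $|z|^j\le\exp(-n^\nu)$ for $j>n^\tau$,
and so
\[
 |Q(z)|\le\big(n+1+2^nM(Q)\big)\exp(-n^\nu)\le2^{n+1}M(Q)\exp(-n^\nu).
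\]
By Jensen's formula, the geometric mean of $|Q|$ on this circle is
$M(Q)\exp(-\sum m_\alpha v_\alpha)$. Hence
\[
 \sum_\alpha m_\alpha v_\alpha\ge n^\nu-(n+1)\log2\ge3n^\nu/4.
\]
Let $Z(x)$ be the set of roots with $u(x-\alpha)\ge n^{\nu-1}/4$. The other
roots contribute at most $n^\nu/4$ to this sum, so
$S:=\sum_{\alpha\in Z(x)}m_\alpha v_\alpha\ge n^\nu/2$.

Suppose that no root is dominant at $x$. Then $m_\alpha v_\alpha<n^\nu/4$
for each $\alpha$. For distinct $\alpha,\alpha'\in Z(x)$, the inequality
\eqref{eq:triangle} gives
$u(\alpha-\alpha')\ge\frac12\min(v_\alpha,v_{\alpha'})
\ge v_\alpha v_{\alpha'}/(2w)$. Therefore
\[
 \sum_{\substack{\alpha,\alpha'\in Z(x)\\ \alpha\ne\alpha'}}
 m_\alpha m_{\alpha'}u(\alpha-\alpha')
 \ge\frac{S(S-n^\nu/4)}{2w}\ge\frac{n^{\nu+\tau}}{16}.
\]
The sets $Z(x)$ are disjoint. By \eqref{eq:budget} and Lemma
\ref{lemma:Liouville} with $\Lambda=T_1-T_2$, the left hand sides add up to
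$O(n^{1+\beta})$. So there are $O(n^\theta)$ such points $x$.
\end{proof}

\begin{proposition}
\label{prop:agree}
Let $n\le n'$, $P\in\cP_n$ and $P'\in\cP_{n'}$. Let $f(T)=(aT+c)/b$, where
$a,b,c$ are integers of size $n^{O(1)}$ and $b\ne0$. Let $E$ be
$n$-separated. Suppose that, for each $x\in E$, there are an $n$-dominant
root $\alpha$ of $P$ at $x$ and an $n'$-dominant root $\alpha'$ of $P'$ at
$f(x)$ with $\alpha'\ne f(\alpha)$. Then
$|E|\ll n^\theta(n'/n)^{1+\beta}$.
\end{proposition}

\begin{proof}
The number $a\alpha-b\alpha'+c=a(\alpha-x)-b(\alpha'-f(x))$ is non-zero. By
\eqref{eq:triangle} and the definition of dominance, we have
\[
 m_P(\alpha)\,m_{P'}(\alpha')\,u(a\alpha-b\alpha'+c)\ge n^{\nu+\tau}/32.
\]
Distinct points $x$ give distinct roots $\alpha$. So Lemma
\ref{lemma:Liouville} and \eqref{eq:budget} yield
$|E|\,n^{\nu+\tau}\ll(n')^{1+\beta}$.
\end{proof}

We also need Gel'fond's argument, in the following form.

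\begin{proposition}
\label{prop:Gelfond}
Let $\xi\in\bC$ and $\theta<\rho<1-\tau$. Suppose that, for each large $n$,
there is an algebraic number $\gamma$ with one of the following properties.
\begin{enumerate}
\item[(a)] We have $d(\gamma)\ll1$, $h(\gamma)\ll\log n$ and
$u(\xi-\gamma)\gg n^{\nu-1}$.
\item[(b)] Some $P\in\cP_n$ has at least $n^\rho$ pairwise non-conjugate
roots $\alpha$, each of which is $n$-dominant at some point $x$ and
satisfies
\begin{equation}
\label{eq:link}
 d(\gamma)\ll d(\alpha),\quad h(\gamma)\ll h(\alpha)+\log n,\quad
 |\xi-\gamma|\le|x-\alpha|.
\end{equation}
\end{enumerate}
Then $\xi$ is algebraic.
\end{proposition}

\begin{proof}
In case (a), put $m=n^{1-\rho}$. In case (b), put $m=m_P(\alpha)$ for a
root selected by \eqref{eq:select}. In both cases,
\[
 m\gg n^\tau,\quad md(\gamma)\ll n^{1-\rho},\quad
 md(\gamma)h(\gamma)\ll n^{\beta-\rho},\quad
 m\,u(\xi-\gamma)\gg n^{\nu-\rho}.
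\]
In particular $u(\xi-\gamma)\gg n^{\nu-1}$, so $\gamma$ tends to $\xi$. Let
$(\gamma',m')$ be the pair attached to $n+1$. If $\gamma'\ne\gamma$, then
\eqref{eq:triangle} and \eqref{eq:Liouville} give
\[
 n^{1+\beta-\theta-\rho}=n^{\tau+\nu-\rho}
 \ll mm'u(\gamma-\gamma')\ll n^{1+\beta-2\rho}.
\]
This is false for large $n$. So $\gamma$ is eventually constant, and equal
to $\xi$.
\end{proof}

\section{Optimal small value estimates}
\label{sec:basic}

Cases 1) and 2) of Theorem \ref{thm:main} follow from the next result, with
$(\sigma_1,\sigma_2)=(\sigma,0)$ and $(\sigma,\sigma)$ respectively. It
also sharpens \cite[Thm.~5.3]{R2}.

\begin{theorem}
\label{thm:box}
Let $\xi$, $\beta$, $\tau$ and $(P_n)$ be as in Theorem \ref{thm:main}, and
let $r\in\bQ\setminus\{0\}$. Let $\sigma_1,\sigma_2\ge0$, put
$s=\sigma_1+\sigma_2$, and suppose that $0<s<1-\tau$ and
$\nu>1+\beta-s-\tau$. Then \eqref{eq:main} holds for infinitely many $n$,
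with
\[
 E_n=\{i\xi+jr\,;\ 1\le i\le n^{\sigma_1},\ 0\le j\le n^{\sigma_2}\}.
\]
\end{theorem}

\begin{proof}
Assume that $P_n$ is small on $E_n$ for all large $n$. We have $\theta<s$.
Fix $\rho$ with $\theta<\rho<s$, and an integer $k\ge1$ with
$\theta+2\sigma_1/k<s$. We shall verify the hypothesis of Proposition
\ref{prop:Gelfond}, which contradicts the transcendence of $\xi$.

If $E_n$ is not $n$-separated, then $|i\xi+jr|\le2\exp(-n^{\nu-1}/4)$ for
some $(i,j)\ne(0,0)$ with $|i|,|j|\le n$. Then $i\ne0$, and $\gamma=-jr/i$
has property (a).

Suppose now that $E_n$ is $n$-separated. At each point $x=i\xi+jr$ of $E_n$
where this is possible, choose a dominant root $\alpha(x)$ of $P_n$, and
put
\[
 \gamma(x)=(\alpha(x)-jr)/i.
\]
Let $K=\lfloor n^{\sigma_1/k}\rfloor$ and
$J=\lfloor n^{\sigma_2}\rfloor+1$. Choose $a_1,\dots,a_k,b_1,\dots,b_k$ in
$\{1,\dots,K\}$ and $j_0,\dots,j_k$ in $\{0,\dots,J-1\}$, uniformly and
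independently. For $0\le l\le k$, put
\[
 i_l=b_1\cdots b_l\,a_{l+1}\cdots a_k \et x_l=i_l\xi+j_lr\in E_n.
\]
By the divisor bound, $x_l$ takes any given value with probability at most
$n^{-s+o(1)}$. So, by Proposition \ref{prop:exist}, all the $\gamma(x_l)$
are defined with probability $1-o(1)$.

Fix $l\ge1$ and condition on $a_l$ and $b_l$. As $a_li_l=b_li_{l-1}$, we
have
\[
 x_l=f_c(x_{l-1}),\quad\text{where}\quad
 c=b_lj_{l-1}-a_lj_l,\quad f_c(T)=(b_lT-cr)/a_l.
\]
Moreover, $\alpha(x_l)=f_c(\alpha(x_{l-1}))$ is equivalent to
$\gamma(x_l)=\gamma(x_{l-1})$. The integer $c$ takes at most $2KJ$ values.
For each of them, Proposition \ref{prop:agree} with $n'=n$ leaves
$O(n^\theta)$ pairs $(x_{l-1},x_l)$ at which $\gamma$ is defined and takes
two different values. Each pair determines $j_{l-1}$, $j_l$ and the product
$i_l/b_l$ of $k-1$ random factors. Its conditional probability is therefore
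at most $n^{o(1)}K^{1-k}J^{-2}$. So the probability of meeting such a pair
is at most
\[
 n^{\theta+o(1)}K^{2-k}J^{-1}\le n^{\theta-s+2\sigma_1/k+o(1)}=o(1).
\]

It follows that $\gamma(x_0)=\gamma(x_k)$ with probability $1-o(1)$. The
points $x_0$ and $x_k$ are independent and have the same distribution.
Hence there is a number $\gamma$ such that $\gamma(x_0)=\gamma$ with
probability $1-o(1)$. Thus at least $n^{s-o(1)}\ge n^\rho$ points
$x=i\xi+jr$ of $E_n$ satisfy $\alpha(x)=i\gamma+jr$.

These roots are distinct and satisfy \eqref{eq:link}. It remains to see
that no two of them are conjugate. This is clear if $\gamma\in\bQ$.
Otherwise, let $\Gamma$ be the set of conjugates of $\gamma$. The set of
conjugates of $i\gamma+jr$ is $i\Gamma+jr$. Its diameter determines $i$,
and then its barycenter determines $j$. So $\gamma$ has property (b).
\end{proof}

\section{Subgroups of rank two}
\label{sec:further}

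In this section we prove case 3) of Theorem \ref{thm:main}. Let $\xi$,
$\eta$ and $\sigma$ be as in that case, and put
$N=\lfloor n^\sigma\rfloor$. Let $F\in\bZ[X,Y]$ be irreducible with
$F(\xi,\eta)=0$. As $\xi$ is transcendental, $\partial F/\partial Y$ does
not vanish at $(\xi,\eta)$. So, near this point, the zero set of $F$ is the
graph of a holomorphic function $\varphi$.

\begin{lemma}
\label{lemma:curve}
{\rm(i)} Suppose that $|i_1\xi+i_2\eta|\le2\exp(-n^{\nu-1}/4)$ for integers
$i_1,i_2$ of size $n^{O(1)}$, not both zero. Then some $\gamma$ has
property {\rm(a)} of Proposition \ref{prop:Gelfond}.

{\rm(ii)} Let $x=i_1\xi+i_2\eta$ with $1\le i_1,i_2\le N$ and
$|i_1+i_2\varphi'(\xi)|\ge N/10$. Let $\alpha$ be algebraic with
$u(x-\alpha)\ge n^{\nu-1}/4$. Then $\alpha=i_1\gamma+i_2\varphi(\gamma)$
for an algebraic number $\gamma$ satisfying \eqref{eq:link}.
\end{lemma}

\begin{proof}
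(i) We have $i_2\ne0$, and $q=-i_1/i_2$ satisfies
$u(q-\eta/\xi)\gg n^{\nu-1}$. If $\varphi(z)/z$ were constant, then
$F(X,(\eta/\xi)X)$ would vanish identically. So $\eta/\xi$ would be an
irrational algebraic number, against \eqref{eq:Liouville}. Hence
$\varphi(z)/z$ is not constant, and it takes the value $q$ at a point
$\gamma$ with $u(\xi-\gamma)\gg n^{\nu-1}$. This point is a root of
$F(X,qX)$, which is non-zero because $F$ is irreducible and $\eta\ne q\xi$.
Thus $d(\gamma)\ll1$ and $h(\gamma)\ll\log n$.

(ii) The function $f(z)=(i_1z+i_2\varphi(z))/N$ is uniformly bounded on a
fixed disk centered at $\xi$, and $|f'(\xi)|\ge1/10$. By Rouch\'e's
theorem, it takes the value $\alpha/N$ at a point $\gamma$ with
$|\xi-\gamma|\le20|x-\alpha|/N\le|x-\alpha|$. This point is a root of
$G(X)=F(X,(\alpha-i_1X)/i_2)$. If $G$ were zero, the line
$i_1X+i_2Y=\alpha$ would agree with the graph of $\varphi$ near
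$(\gamma,\varphi(\gamma))$, and $f$ would be constant. So $G$ is non-zero.
It has bounded degree, and its coefficients lie in $\bQ(\alpha)$ and have
height $O(h(\alpha)+\log n)$. This gives \eqref{eq:link}.
\end{proof}

The next lemma rests on the classical count of lattice points on an
ellipse.

\begin{lemma}
\label{lemma:ellipse}
Let $\gamma,\gamma'$ be algebraic and let $I\subseteq\{1,\dots,N\}^2$. If
the numbers $i_1\gamma+i_2\gamma'$ with $(i_1,i_2)\in I$ are distinct and
mutually conjugate, then $|I|\le n^{o(1)}$, uniformly in $\gamma$ and
$\gamma'$.
\end{lemma}

\begin{proof}
If $\gamma$ and $\gamma'$ are linearly dependent over $\bQ$, these numbers
are equal up to sign, and $|I|\le2$. Otherwise, consider the real quadratic
form $\sum_\iota|y_1\iota(\gamma)+y_2\iota(\gamma')|^2$, where $\iota$ runs
through the embeddings of $\bQ(\gamma,\gamma')$ into $\bC$. It is constant
on $I$. It is positive definite, because the conjugates of $\gamma'/\gamma$
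are not all equal. So $I$ lies on an ellipse centered at $0$.

If $|I|\ge5$, three pairwise non-proportional points of $I$ determine this
ellipse. It then has an equation $Ay_1^2+By_1y_2+Cy_2^2=R$ with integer
coefficients of size $N^{O(1)}$, where $AR>0$ and $\Delta=4AC-B^2>0$. The
points of $I$ give distinct integers $2Ai_1+Bi_2+i_2\sqrt{-\Delta}$ of norm
$4AR$ in an imaginary quadratic field. The number of such integers is at
most six times the number of divisors of $4AR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case 3)]
Assume that $P_n$ is small on $E_n$ for all large $n$. Put
\[
 \lambda=1+\frac{2\sigma}{\beta-\tau}
 \et \delta=\sigma-\lambda(\theta-\sigma).
\]
The hypothesis on $\nu$ says that $\delta>0$. In particular
$\theta<2\sigma$. By lowering $\nu$, we may assume that $\theta\ge\sigma$.
Since $\nu-1=\beta-\tau-\theta$, we have
\begin{equation}
\label{eq:exponent}
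 \lambda(\nu-1)+\sigma(\lambda-1)=\beta-\tau+\delta.
\end{equation}
Fix $\rho$ with $\theta<\rho<2\sigma$, and an integer $k\ge1$ with
$(1+\beta)(\lambda-1)/k<\delta$. We again verify the hypothesis of
Proposition \ref{prop:Gelfond}. Put
\[
 K=\lfloor n^{\sigma(\lambda-1)/k}\rfloor,\quad
 \lambda_l=1+l(\lambda-1)/k,\quad n_l=\lceil n^{\lambda_l}\rceil
 \quad(0\le l\le k).
\]
If some $E_{n_l}$ is not $n_l$-separated, Lemma \ref{lemma:curve}(i) gives
property (a). So we suppose that each $E_{n_l}$ is $n_l$-separated. Wherever
possible, choose a dominant root $\alpha_l(x)$ of $P_{n_l}$ at
$x\in E_{n_l}$.

\smallskip\noindent\emph{Step 1: following a root along a ray.}
Let $B$ be the set of points $i_1\xi+i_2\eta$ with $1\le i_1,i_2\le N$,
$\gcd(i_1,i_2)=1$ and $|i_1+i_2\varphi'(\xi)|\ge N/10$. Coprime pairs have
density $6/\pi^2$, and the last condition excludes at most $N(N/5+1)$
pairs. So $|B|\ge N^2/3$.

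Choose $x\in B$ and $a_1,\dots,a_k\in\{1,\dots,K\}$ uniformly and
independently, and put $x_l=a_1\cdots a_lx\in E_{n_l}$. The point $x_l$
determines $x$ and $a_1\cdots a_l$. So it takes any given value with
probability at most $n^{-\sigma-\sigma\lambda_l+o(1)}$. We apply
Proposition \ref{prop:exist} to each $P_{n_l}$. For each fixed value of
$a_{l+1}$, we apply Proposition \ref{prop:agree} to $P_{n_l}$,
$P_{n_{l+1}}$ and $f(T)=a_{l+1}T$. The probability that $x_l$ is
exceptional for one of these propositions is at most
\[
 n^{\lambda_l(\theta-\sigma)-\sigma+(1+\beta)(\lambda-1)/k+o(1)}
 \le n^{-\delta+(1+\beta)(\lambda-1)/k+o(1)}=o(1).
\]
So, with probability $1-o(1)$, all the $\alpha_l(x_l)$ are defined and
$\alpha_k(x_k)=a_1\cdots a_k\alpha_0(x)$. Let $B'$ be the set of $x\in B$
for which this event has conditional probability at least $1/2$. Then
$|B'|\ge|B|/2$.

\smallskip\noindent\emph{Step 2: a gain of precision.}
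Let $x\in B'$ and $\alpha=\alpha_0(x)$. For at least $K^kn^{-o(1)}$
positive integers $a$, the number $a\alpha$ is a dominant root of $P_{n_k}$
at $ax\in E_{n_k}$. These roots are distinct, so $\alpha\ne0$. They have
distinct norms, so no two are conjugate. By \eqref{eq:select}, one of them
has multiplicity at most $n^{\lambda+o(1)}K^{-k}/d(\alpha)$. For this root,
dominance and \eqref{eq:exponent} give
\begin{equation}
\label{eq:precise}
 u(x-\alpha)\ge u(ax-a\alpha)\ge d(\alpha)\,n^{\beta-\tau+\delta-o(1)}.
\end{equation}
On the other hand, $\alpha$ has multiplicity at least $n^\tau/4$ in $P_n$.
So \eqref{eq:budget} gives
\begin{equation}
\label{eq:size}
 d(\alpha)(h(\alpha)+\log n)\ll n^{\beta-\tau}.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
There are a number $D$ and a set $B''\subseteq B'$ with
$|B''|\gg N^2/\log n$ such that $D\le d(\alpha_0(x))<2D$ on $B''$. For
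$x\in B''$, let $\gamma(x)$ be the number attached to $\alpha_0(x)$ by
Lemma \ref{lemma:curve}(ii). If $\gamma(x)\ne\gamma(x')$ for two points of
$B''$, then \eqref{eq:Liouville}, \eqref{eq:link}, \eqref{eq:precise} and
\eqref{eq:size} give
\[
 Dn^{\beta-\tau+\delta-o(1)}\le u(\gamma(x)-\gamma(x'))\ll Dn^{\beta-\tau},
\]
which is impossible. So $\gamma(x)$ takes a single value $\gamma$ on $B''$.
The root attached to $i_1\xi+i_2\eta\in B''$ is then
$i_1\gamma+i_2\varphi(\gamma)$, and $\varphi(\gamma)$ is algebraic. By
Lemma \ref{lemma:ellipse}, these roots meet at least
$n^{2\sigma-o(1)}\ge n^\rho$ conjugacy classes. So $\gamma$ has property
(b).
\end{proof}

\section{A note on colorings of a cube}
\label{sec:cube}

In \S\ref{sec:basic}, the function $\gamma$ was defined almost everywhere.
The next lemma replaces the random path when the domain is sparse. A
\emph{line} of $\{1,\dots,K\}^k$ is a subset obtained by fixing all
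coordinates but one. A \emph{conflict} in a colored subset is an ordered
pair of its points which lie on a common line and have different colors.

\begin{lemma}
\label{lemma:cube}
Let $\kappa>0$, and let $\Omega$ be a colored subset of $\{1,\dots,K\}^k$
with at least $\kappa K^k$ points and at most $\kappa^2K^{k+1}/(4k)$
conflicts. Then some color occurs at least $(\kappa K/(2k))^k$ times.
\end{lemma}

\begin{proof}
On each of the $kK^{k-1}$ lines, choose a most frequent color and mark the
points of the other colors. A line on which we mark $c$ points carries at
least $c^2$ conflicts. By the Cauchy--Schwarz inequality, at most
$\kappa K^k/2$ points are marked. Delete them. At least $\kappa K^k/2$
points remain, and no conflict remains.

Next, as long as some line contains at least one but fewer than
$\kappa K/(2k)$ remaining points, delete these points. Each line is used at
most once, so fewer than $\kappa K^k/2$ points are deleted, and some point
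survives. Start from it and move within the surviving set along the $k$
coordinate directions in turn. Each step offers at least $\kappa K/(2k)$
choices and preserves the color. Different choices lead to different end
points.
\end{proof}

\section{Higher transcendence degree}
\label{sec:higher}

For general $\eta$, no rational affine map relates two of the points
$x_i=i\xi+\eta$. We use relations between three of them instead. Their
higher cost in Lemma \ref{lemma:Liouville} is the source of the gap in
case 4).

\begin{proof}[Proof of Theorem \ref{thm:main}, case 4)]
Assume that $P_n$ is small on $E_n$ for all large $n$. Put
\[
 \lambda=\frac{1+\beta-\sigma-2\tau}{\beta-\tau}>1
 \et \delta=\sigma-\lambda\theta.
\]
The hypothesis on $\nu$ says that $\delta>0$. Fix an integer $k\ge2$ with
$\sigma/k<\delta/2$, and put
\[
 N=\lfloor n^\sigma\rfloor,\quad K=\lfloor N^{1/k}\rfloor,\quad
 W=n^{\lambda(\nu-1)}=n^{1+\beta-2\tau-2\sigma+\delta}.
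\]

\smallskip\noindent\emph{Step 1: a gain of precision.}
Let $n'$ be the first term of the sequence $n,2n,4n,\dots$ with
$n'\ge n^\lambda$. The polynomials $P_n,P_{2n},\dots,P_{n'}$ are all small
on $E_n$, and $E_n$ is separated at each of these scales. Apply Proposition
\ref{prop:exist} to each of them, and Proposition \ref{prop:agree} with
$f(T)=T$ to consecutive ones. The total number of exceptions is
$O(n^{\lambda\theta})=o(N)$. So, for all but $o(N)$ indices
$i\in\{0,\dots,N\}$, some number $\alpha_i$ is a dominant root at $x_i$ of
both $P_n$ and $P_{n'}$.

Choose $\mu$ and a set $I$ of such indices, with $|I|\gg N/\log n$, on
which $\mu\le m_{P_{n'}}(\alpha_i)<2\mu$. Let $Z$ be the set of all
conjugates of the $\alpha_i$ with $i\in I$, and put $D=|Z|$. Applying
\eqref{eq:budget} to $P_n$, we find
\begin{equation}
\label{eq:Z}
 D\le4n^{1-\tau} \et h(Z)\le8n^{\beta-\tau}.
\end{equation}
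Applying it to $P_{n'}$, we find $\mu D\le n'$, and so
\begin{equation}
\label{eq:DW}
 u(x_i-\alpha_i)\ge(n')^\nu/(8\mu)\ge DW/8 \qquad(i\in I).
\end{equation}

\smallskip\noindent\emph{Step 2: many roots lie in an exact progression.}
For $i\in I$, let $\Omega_i$ be the set of $y\in\{1,\dots,K\}^k$ such that
$j=i+y_1\cdots y_k$ belongs to $I$. Give $y$ the color
$(\alpha_j-\alpha_i)/(j-i)$, and let $C_i$ be the number of conflicts in
$\Omega_i$.

Consider a conflict in which the varying coordinate takes the values $p$
and $q$, and the other coordinates have product $t$. Then
\[
 (q-p)\alpha_i-q\alpha_{i+pt}+p\alpha_{i+qt}\ne0.
\]
The same combination of $x_i$, $x_{i+pt}$ and $x_{i+qt}$ is zero. So, by
\eqref{eq:triangle} and \eqref{eq:DW}, the value of $u$ at this number is
at least $DW/16$. For fixed $p$ and $q$, distinct pairs $(i,t)$ give
distinct triples of $Z^3$. By Lemma \ref{lemma:Liouville} and \eqref{eq:Z},
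the corresponding values of $u$ have sum $O(Dn^{1+\beta-2\tau})$. So there
are $O(n^{2\sigma-\delta})$ such pairs $(i,t)$. With the divisor bound and
the choice of $k$, this gives
\begin{equation}
\label{eq:conflicts}
 \sum_{i\in I}C_i\le K^2n^{2\sigma-\delta+o(1)}\le n^{-\delta/2}NK^{k+1}.
\end{equation}

Next, fix $y_2,\dots,y_k$, with product $t\le N/K$. The set $\{0,\dots,N\}$
splits into at most $2N/K$ progressions of difference $t$ and length at
most $K$. By the Cauchy--Schwarz inequality, the number of pairs $i<j$ of
$I$ lying in the same progression is at least
\[
 \frac12\Big(\frac{K|I|^2}{2N}-|I|\Big)\gg\frac{NK}{(\log n)^2}.
\]
Each such pair has $j=i+y_1t$ with $1\le y_1\le K$. Hence
$\sum_{i\in I}|\Omega_i|\gg NK^k/(\log n)^2$. By \eqref{eq:conflicts}, at
most $n^{-\delta/4}N$ indices have $C_i>n^{-\delta/4}K^{k+1}$, and their
contribution to this sum is negligible. So some $i\in I$ satisfies
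\[
 |\Omega_i|\gg K^k/(\log n)^2 \et C_i\le n^{-\delta/4}K^{k+1}.
\]
Lemma \ref{lemma:cube} and the divisor bound now provide a set
$I'\subseteq I$ with $|I'|\ge n^{\sigma-o(1)}$ and a polynomial
$A(T)=\alpha_i+\gamma(T-i)$, with algebraic coefficients, such that
$\alpha_j=A(j)$ for all $j\in I'$.

\smallskip\noindent\emph{Step 3: two roots of small degree.}
The $\alpha_j$ are distinct, so $\gamma\ne0$. Let $\iota$ run through the
embeddings of $\bQ(\alpha_i,\gamma)$ into $\bC$. Then
$\sum_\iota|\iota(A(j))|^2$ is a polynomial of degree two in $j$. It takes
the same value at indices for which the $\alpha_j$ are conjugate. So the
$\alpha_j$ with $j\in I'$ meet at least $|I'|/2$ conjugacy classes. These
classes are disjoint subsets of $Z$. By averaging and \eqref{eq:Z}, there
are two distinct indices $j_1,j_2\in I'$ with
\begin{equation}
\label{eq:two}
 d(\alpha_j)\le Dn^{-\sigma+o(1)},\quad
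 d(\alpha_j)(h(\alpha_j)+\log n)\le n^{\beta-\tau-\sigma+o(1)}
 \quad(j=j_1,j_2).
\end{equation}
As $A(j)-x_j$ is an affine function of $j$, interpolation at $j_1$ and
$j_2$ gives, by \eqref{eq:DW},
\begin{equation}
\label{eq:A}
 u(A(j)-x_j)\gg DW \qquad(0\le j\le n+1).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Perform this construction for $n$ and for $n+1$. Mark with a star the
objects of one of the two constructions, chosen so that $D\le D^*$. Suppose
that $A\ne A^*$. Then $A(j)\ne A^*(j)=\alpha_j^*$ for some
$j\in\{j_1^*,j_2^*\}$, and so
\[
 z=(j_2-j_1)(A(j)-\alpha_j^*)
  =(j_2-j)\alpha_{j_1}+(j-j_1)\alpha_{j_2}-(j_2-j_1)\alpha_j^*
\]
is non-zero. By \eqref{eq:A}, we have $u(z)\gg DW$. On the other hand,
\eqref{eq:Liouville}, \eqref{eq:two} and $D\le D^*\ll n^{1-\tau}$ give
\[
 u(z)\le DD^*n^{\beta-\tau-3\sigma+o(1)}\le DWn^{-\sigma-\delta+o(1)}.
\]
This contradiction shows that $A$ is independent of $n$ for large $n$. By
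\eqref{eq:A}, its leading coefficient is then $\xi$. So $\xi$ is algebraic,
against the hypothesis.
\end{proof}

\section{Estimates for the exceptional set}
\label{sec:metric}

Fix $g\ge1$ and $\sigma>0$ with $\theta<g\sigma<1-\tau$. Put
$N=\lfloor n^\sigma\rfloor$ and $B=\{0,\dots,N\}^g$. For
$\uz=(z_0,\dots,z_g)\in\bC^{g+1}$ and $\ui\in B$, write
$x_\ui(\uz)=z_0+i_1z_1+\cdots+i_gz_g$. Let $X_n$ be the set of $\uz$ for
which these points are distinct and form an $n$-separated set on which some
$P\in\cP_n$ is $n$-small.

\begin{proposition}
\label{prop:metric}
The set of points which belong to infinitely many $X_n$ has Hausdorff
dimension zero.
\end{proposition}

\begin{proof}
Put $\kappa=1/(4\log n)$. For each $\uz\in X_n$, fix a corresponding
polynomial $P$. By Proposition \ref{prop:exist}, we can choose a power $\mu$
of $2$ and a set $I(\uz)\subseteq B$ with $|I(\uz)|\ge\kappa|B|$ such that,
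for each $\ui\in I(\uz)$, the polynomial $P$ has a dominant root
$\alpha_\ui(\uz)$ at $x_\ui(\uz)$ with multiplicity in $[\mu,2\mu)$. Let
$X_{n,\mu}$ be the set of $\uz$ with a given value of $\mu$, and put
$U=n^\nu/(8\mu)$. Then
\[
 n^\tau/8\le\mu\le n,\quad U\ge n^{\nu-1}/8
 \et u(x_\ui(\uz)-\alpha_\ui(\uz))\ge U.
\]

Fix $\epsilon$ with $0<\epsilon<\min(g\sigma-\theta,\nu-1)$, and put
$q=\lceil2/\kappa\rceil$. We claim that a subset of $X_{n,\mu}$ of diameter
at most $\exp(-Un^{-\epsilon})$ can be covered by $q$ balls of radius
$e^{-U/2}$.

Otherwise it contains $q$ points whose mutual distances exceed $e^{-U/2}$.
Let $S\ge q\kappa|B|\ge2|B|$ be the sum of the cardinalities of their sets
$I(\uz)$. By the Cauchy--Schwarz inequality, the sum of
$|I(\uz)\cap I(\uz')|$ over the ordered pairs of distinct points is at
least $S^2/|B|-S\ge q^2\kappa^2|B|/2$. So two of them satisfy
$|I(\uz)\cap I(\uz')|\ge\kappa^2|B|/2$.

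If $\alpha_\ui(\uz)=\alpha_\ui(\uz')$, then $|x_\ui(\uz-\uz')|\le2e^{-U}$.
This cannot hold for $g+1$ affinely independent indices, since Cramer's
rule would give $\|\uz-\uz'\|\le n^{O(1)}e^{-U}$. So these indices lie in a
hyperplane, and there are at most $(N+1)^{g-1}$ of them. There remain
$\gg\kappa^2n^{g\sigma}$ indices $\ui\in I(\uz)\cap I(\uz')$ for which the
two roots differ. For these, \eqref{eq:triangle} gives
$u(\alpha_\ui(\uz)-\alpha_\ui(\uz'))\ge Un^{-\epsilon}/2$. Lemma
\ref{lemma:Liouville}, applied to the roots of the two polynomials, yields
\[
 \kappa^2n^{g\sigma}\mu^2Un^{-\epsilon}\ll n^{1+\beta}.
\]
Since $\mu^2U\gg n^{\nu+\tau}$ and $g\sigma-\epsilon>\theta$, this is false
for large $n$. The claim follows.

The part of $X_{n,\mu}$ in a fixed bounded set is thus covered by
$O\big(q\exp((2g+2)Un^{-\epsilon})\big)$ balls of radius $e^{-U/2}$. For
fixed $t>0$ and large $n$, the $t$-th powers of their radii have sum at
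most $e^{-tU/4}\le\exp(-tn^{\nu-1}/32)$. This is summable over $\mu$ and
$n$. So the set in question has $t$-dimensional Hausdorff measure zero for
every $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Consider the sets of Proposition \ref{prop:metric} for all $g$ and all
admissible rational values of $\beta,\sigma,\tau,\nu$. Let $\cN$ be the
union of their projections on the coordinate axes. This is a countable
union of sets of dimension zero, so it has dimension zero.

Suppose that \eqref{eq:main} fails for all large $n$. This remains true if
we increase $\beta$ and decrease $\sigma$, $\tau$ and $\nu$. So we may
assume that these parameters are rational, with
$0<\theta<g\sigma<1-\tau$. Fix $\epsilon$ with $0<\epsilon<\nu-1$. As
$\sigma<1$, each large $N$ satisfying \eqref{eq:measure} equals
$\lfloor n^\sigma\rfloor$ for some $n$. For this $n$, the points defining
$E_n$ are distinct and form an $n$-separated set. So
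$(\eta,\xi_1,\dots,\xi_g)$ belongs to infinitely many $X_n$. All its
coordinates then lie in $\cN$, against the hypothesis.

The last assertion is clear if $g=1$, or if $g=2$ and $\omega=\xi_2/\xi_1$
is not real. If $\omega$ is real and irrational, take a reduced fraction
$p/q$ with $|\omega-p/q|<q^{-2}$ and $q$ large, and put
$N=\lfloor q/2\rfloor$. Then $|i_1+i_2\omega|\ge1/(2q)$ whenever
$0<\max(|i_1|,|i_2|)\le N$. This gives \eqref{eq:measure}.
\end{proof}

\end{document}
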